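\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}{\z@}%
 {2.5ex \@plus 1ex \@minus .2ex}{-1em}{\normalsize\bfseries\sffamily}}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Si}{\Sigma_{\mathrm i}}
\newcommand{\So}{\Sigma_{\mathrm o}}
\newcommand{\SUM}{\ensuremath{\mathsf{Sum}}}
\newcommand{\AVG}{\ensuremath{\mathsf{Avg}}}
\newcommand{\DSUM}{\ensuremath{\mathsf{Dsum}}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\best}{\mathsf{best}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\NPco}{\ensuremath{\mathrm{NP}\cap\mathrm{coNP}}}
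\newcommand{\PT}{\textsc{Ptime}}
\newcommand{\EXP}{\textsc{EXPtime}}

\title{Short Proofs for Synthesis from Weighted Specifications with Partial Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filiot, L\"oding and Winter studied threshold, best-value and approximate
synthesis from deterministic sum, average and discounted-sum automata over
finite words. We give a short proof of their whole table of results, lower
bounds included. One observation handles both partial domains and best values:
if some strategy is optimal on every input, then so is every strategy that is
optimal on average. One safety game solves the three approximate problems, and
one reduction, without counters, shows hardness for sum and average. We use no
result on determinization, on regret, or on energy games with imperfect
information. Three of the original discounted-sum bounds improve along the way.
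\end{abstract}

\section{Introduction}

\subparagraph{Reactive synthesis.}
A reactive system receives one input letter at a time and must answer it before
seeing the next. Synthesis asks whether such a system can be built to meet a
given specification. Since B\"uchi and Landweber~\cite{BL69}, this has been
treated as a game in which Adam supplies the inputs and Eve the outputs.

\subparagraph{Weighted specifications with partial domains.}
Filiot, L\"oding and Winter~\cite{FLW} consider a quantitative version over
finite words. A deterministic weighted automaton either rejects an input/output
pair or gives it a value. As in good-enough synthesis~\cite{AK20}, Eve is
responsible only for the inputs that have some accepted output. She does not know
when the input will end. She may be asked to meet a fixed threshold, to obtain
the best value available for the input, or to come within a given distance of
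that value.

\subparagraph{Contributions.}
The main result of~\cite{FLW} is a table of bounds for these three problems and
three measures. We prove all of it, in the slightly stronger form of
Table~\ref{tab} (Theorems~\ref{thm:threshold}, \ref{thm:best}
and~\ref{thm:approx}). Our aim is the simplicity of the proof. Its outside
ingredients are listed in Section~\ref{sec:prelim}. The side results
of~\cite{FLW} on general critical prefix games are not needed, and we do not
reprove them.

\begin{table}[ht]
\centering
\caption{Bounds for strict and non-strict thresholds alike. In the \DSUM{}
column, \cite{FLW} has NP for strict thresholds, \NPco{} for best values and
\textsc{NEXPtime} for strict approximation. The first two threshold entries are
polynomial-time equivalent to mean-payoff games.}
\label{tab}
\begin{tabular}{r|c|c|c}
 & \SUM & \AVG & \DSUM\\ \hline
threshold & \NPco & \NPco & \NPco\\
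best-value & \PT & \PT & \PT\\
approximate & \EXP-complete & decidable, \EXP-hard & \EXP{} for $\lambda=1/\ell$
\end{tabular}
\end{table}

\subparagraph{Averaging over inputs.}
Give every input word a positive probability. If some strategy is optimal on
every input, then the strategies with this property are exactly those of maximal
expected value. A linear program finds a positional strategy of maximal expected
value, so there is only one candidate to test. We use this once for acceptance
and once for the weights.

\subparagraph{The gap game.}
For approximate synthesis, Eve records how far the competing runs are ahead of
her own. In a winning position these gaps are bounded from above, which gives
decidability by Dickson's lemma. For \SUM{} and \DSUM, very negative gaps can be
rounded up without harm, which leaves exponentially many positions.

\subparagraph{Related works.}
For best values, \cite{FLW} relies on the algorithm of Aminof, Kupferman and
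Lampert~\cite{AKL} for \SUM{} and \AVG, and on a two-phase game for \DSUM. Boker
and Lehtinen relate the problem to history-determinism~\cite{BL21}. Their
one-token game~\cite{BL23} gives the simplest earlier treatment of \DSUM{} that
we know. It yields \NPco, and for \SUM{} and \AVG{} they also invoke~\cite{AKL}.
Our Lemma~\ref{lem:avg} is standard theory of Markov decision
processes~\cite{Put}, and expected values are optimized for their own sake
in~\cite{CHJS,AK16}. That a dominant strategy maximizes every expectation is
folklore. We know of no earlier use of this to decide best-value synthesis.

For approximate synthesis, \cite{FLW} uses a different theory for each measure:
regret determinization~\cite{FJLPR}, energy games with imperfect
information~\cite{DDGRT}, and determinization of discounted-sum
automata~\cite{BH} (see also~\cite{HPR16}). We borrow ideas from these works, but
none of their theorems. Gap vectors appear in~\cite{Moh,BH,FJLPR}, and the
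termination argument by Dickson's lemma follows~\cite{DDGRT}. Bounding gaps by
comparing two runs is the idea behind the Joker game of~\cite{FJLPR}.
Lemma~\ref{lem:bounds} replaces that game, and the determinization that follows
it, by the usual worst-history argument for energy games
(compare~\cite{BFLMS,FLW}).

From~\cite{FLW} we keep the plan of first removing unsafe outputs, the notion of
critical prefix game, and the reductions to and from mean-payoff games. Their
separate treatment of strict discounted thresholds becomes a tie-breaking step.
The \EXP{} lower bounds of~\cite{FJLPR,FLW} start from countdown games and encode
a binary counter. We keep their two-branch layout but start from games with
imperfect information, which~\cite{HPR17} connects to regret in the mean-payoff
setting.

Recent preprints report polynomial-time algorithms for mean-payoff games, based
on approximating discounted values; see Comin~\cite{Com}, who builds on work of
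OpenAI. Such algorithms lower the threshold bounds further. Applied to discounted
games, they also offer another route to \PT{} for best values, through the
reduction of~\cite{FLW}. We do not use them, and our best-value proof solves no
two-player game.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Weighted specifications.}
Let $\Si,\So$ be non-empty finite alphabets. A \emph{specification} $S$ is given
by a deterministic finite automaton with integer weights that reads words
$u\otimes v=u_1v_1\cdots u_kv_k$, where $u\in\Si^k$ and $v\in\So^k$. If the run
is accepting and has weights $j_1,\dots,j_{2k}$, then $S(u\otimes v)$ is
$\sum_i j_i$ for \SUM, $\frac1{2k}\sum_i j_i$ for \AVG, and
$\sum_i\lambda^ij_i$ for \DSUM, where $0<\lambda<1$ is rational. An empty
accepting run has value $0$, and rejected words have value $-\infty$. The
\emph{domain} $\dom$ is the set of inputs $u$ with $S(u\otimes v)>-\infty$ for
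some $v$. All numbers are written in binary.

\subparagraph{Quantitative synthesis problems.}
A \emph{strategy} is a map $\sigma\colon\Si^+\to\So$. On input $u$ it produces
the word $\hat\sigma(u)=\sigma(u_1)\sigma(u_1u_2)\cdots\sigma(u)$. It is a
\emph{Boolean realizer} if $u\otimes\hat\sigma(u)$ is accepted for all
$u\in\dom$. Let ${\triangleright}\in\{>,\ge\}$, ${\triangleleft}\in\{<,\le\}$ and
$\nu,r\in\mathbb Q$. The three problems ask for a Boolean realizer such that, for
all $u\in\dom$,
\begin{itemize}
\item \emph{threshold:} $S(u\otimes\hat\sigma(u))\triangleright\nu$;
\item \emph{best-value:} $S(u\otimes\hat\sigma(u))=\max_vS(u\otimes v)$;
\item \emph{approximate:}
  $\max_vS(u\otimes v)-S(u\otimes\hat\sigma(u))\triangleleft r$.
\end{itemize}
In~\cite{FLW} the realizer must be a finite transducer with domain $\dom$. This
makes no difference. A transducer defines a strategy, and each proof below finds
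a finite-memory realizer whenever there is any realizer. Running it in parallel
with the automaton, and accepting when the automaton does, gives the required
transducer.

\begin{example}\label{ex}
Let the domain be $\{00,01\}$ and let only the first output matter. The output
$\mathsf{left}$ gives these two inputs the values $3$ and $0$, and
$\mathsf{right}$ gives them $0$ and $1$. There is no best-value realizer, but
$\mathsf{left}$ is always within $1$ of the best value.
\end{example}

\subparagraph{Rounds.}
We add a rejecting sink and merge each input transition with the following output
transition into a \emph{round}. This gives a set $Q$ of $n$ states, an initial
state $q_0$, final states $F$, and total maps $\delta(q,a,b)\in Q$ and $w(q,a,b)$
for $a\in\Si$, $b\in\So$. For \SUM{} and \AVG, a round with weights $j,j'$ gets
weight $j+j'$, and we put $\mu=1$. For \DSUM{} it gets weight
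$\lambda j+\lambda^2j'$, and $\mu=\lambda^2$. The \emph{weight} of a run with
round weights $w_0,\dots,w_{k-1}$ is $\sum_i\mu^iw_i$. For \AVG{} we double the
thresholds, so that the value is the weight divided by $k$. After scaling, the
round weights and thresholds are integers, of absolute value at most some
$W\ge1$.

Let $\val_q(u,v)$ be the weight of the run from $q$ on $u\otimes v$ if it ends in
$F$, and $-\infty$ otherwise. Put
\[
\val_q^\sigma(u)=\val_q(u,\hat\sigma(u)),\qquad
\best_q(u)=\max_v\val_q(u,v),\qquad
\dom_q=\{u\mid\best_q(u)>-\infty\}.
\]
We omit the index $q_0$. A state $q$ is \emph{live} if $\dom_q\neq\emptyset$, in
which case $\dom_q$ contains a word of length less than $n$. The requirement on
the empty input does not depend on the strategy. We check it separately and
replace $q_0$ by a non-final copy, so that $q_0\notin F$. We also assume that
$q_0$ is live, as otherwise every strategy is a realizer.

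Given $\sigma$, let $q_u$ be the state reached on $u\otimes\hat\sigma(u)$. The
strategy is \emph{positional} if $\sigma(ua)$ depends only on $(q_u,a)$; we then
write $\sigma(q,a)$. Given non-empty sets $C(q,a)\subseteq\So$, we call $\sigma$
a \emph{$C$-strategy} if $\sigma(ua)\in C(q_u,a)$ for all $u$ and $a$.

\subparagraph{Classical results.}
Besides K\"onig's lemma, the contraction principle, and the positional solution
of finite safety games in polynomial time, we use the following facts.
\begin{enumerate}
\item[(F1)] Linear programs are solvable in polynomial time~\cite{Kha}.
\item[(F2)] Take a finite two-player arena with integer weights, a start vertex
and no dead ends. Either Eve has a positional strategy under which all reachable
cycles have weight $\ge0$, or Adam has one under which they all have weight
$<0$~\cite{EM}. Deciding whether the first case holds is the \emph{mean-payoff
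game} problem, which is in \NPco~\cite{ZP}.
\item[(F3)] A subset of $(\mathbb N\cup\{\infty\})^d$ has finitely many minimal
elements, and each of its elements is above one of them (Dickson's
lemma~\cite{Dic}).
\item[(F4)] Safety games with imperfect information are
\EXP-hard~\cite{BD}. They are defined in Appendix~\ref{app:exp}.
\end{enumerate}

\subparagraph{Boolean synthesis and safe outputs.}
We first describe all Boolean realizers by a local condition.

\begin{theorem}\label{thm:safe}
One can decide in polynomial time whether a Boolean realizer exists and, if so,
compute non-empty sets $\Safe(q,a)$ such that the Boolean realizers are exactly
the $\Safe$-strategies.
\end{theorem}

The proof uses a lemma that we need again for best values. Let
$\theta=1/(2|\Si|)$.

\begin{lemma}\label{lem:avg}
Given non-empty sets $C(q,a)$, rational rewards $c(q,a,b)$ and a rational
$0<\beta\le\theta$, let
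\[
\score(\sigma)=\sum_{u\in\Si^*,\,a\in\Si}\beta^{|u|}\,c(q_u,a,\sigma(ua)).
\]
One can compute in polynomial time non-empty sets $C'(q,a)\subseteq C(q,a)$ such
that the $C$-strategies of maximal score are exactly the $C'$-strategies.
\end{lemma}

\begin{proof}
The right-hand side of
\[
z(q)=\sum_a\ \max_{b\in C(q,a)}\bigl(c(q,a,b)+\beta z(\delta(q,a,b))\bigr)
\]
is a monotone $\frac12$-contraction in the maximum norm. So there is a unique
solution $z$, and it is the least vector satisfying these relations with $\ge$ in
place of $=$. We compute it by (F1): introduce a variable for each maximum and
minimize $\sum_qz(q)$. Let $\loss(q,a,b)\ge0$ be the amount by which $b$ misses
the maximum. For a $C$-strategy $\sigma$, multiply the equation for $q_u$ by
$\beta^{|u|}$ and sum over $u$. The series converge absolutely, and cancelling
the terms in $z$ leaves
\[
z(q_0)=\score(\sigma)+\sum_{u,a}\beta^{|u|}\loss(q_u,a,\sigma(ua)).
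\]
Let $C'(q,a)$ consist of the outputs in $C(q,a)$ with loss $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:safe}]
Apply Lemma~\ref{lem:avg} with all outputs allowed, $\beta=\theta$, and reward
$1$ if $\delta(q,a,b)\in F$ and $0$ otherwise. Call the resulting sets $\Safe$.
The score of $\sigma$ is the sum of $\theta^{|u|-1}$ over the inputs $u$ on which
its run is accepting, and these inputs lie in $\dom$. So if Boolean realizers
exist, they are exactly the strategies of maximal score. It therefore suffices to
test one positional $\Safe$-strategy $\sigma$. Let $G_\sigma$ be the graph on
$Q\times Q$ that has, for all $a,b'$ and $b=\sigma(p,a)$, an edge
\[
(p,q)\to\bigl(\delta(p,a,b),\delta(q,a,b')\bigr)
\quad\text{of weight}\quad w(p,a,b)-w(q,a,b').
\]
Then $\sigma$ is a Boolean realizer iff $(q_0,q_0)$ cannot reach
$(Q\setminus F)\times F$.
\end{proof}

Suppose that a Boolean realizer exists. Call a run \emph{safe} if all its outputs
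are taken from the sets $\Safe$. Every safe run from $q_0$ is produced by some
$\Safe$-strategy. Hence, if a safe run on $u$ leads from $q_0$ to $q$, then
\begin{equation}\label{eq:safe}
ux\in\dom\iff x\in\dom_q\iff\text{all safe runs from $q$ on $x$ end in $F$.}
\end{equation}

\section{Critical prefix games}\label{sec:games}

A \emph{critical prefix game} has at most $n$ states, an initial state $q_0$ and
a set $F$ of critical states. In state $q$, Adam picks an available input $a$,
and Eve picks $b$ from a non-empty set of available outputs. The play moves to
$\delta(q,a,b)$ with integer weight $w(q,a,b)$, where $|w|\le W$. Finite plays
are weighted like runs. Eve wins if every finite play ending in $F$ has weight
$\triangleright\,\nu$, for a given integer $\nu$. The game is \emph{forcing} if
from every state Adam can force the play into $F$ in fewer than $n$ rounds.

\begin{theorem}\label{thm:games}
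Forcing critical prefix games are decidable in \NPco, and positional strategies
suffice for Eve. For $\mu=1$ they reduce in polynomial time to mean-payoff games.
\end{theorem}

\begin{proof}
\emph{The case $\mu=1$.} Since $>\nu$ means $\ge\nu+1$, we may assume that the
threshold is non-strict. Allow Adam to \emph{reset} from any critical state to
$q_0$ with weight $-\nu$. The resulting arena has no dead ends. In the first case
of (F2), Eve's positional strategy wins the original game, because a play ending
in $F$ followed by a reset is a closed walk and so has weight $\ge0$.

Conversely, let Eve restart a winning strategy after each reset. Each segment
that ends with a reset has weight $\ge0$. The current segment has weight at least
$\nu-nW$, since Adam can extend it into $F$ within $n$ rounds. So the weights of
finite plays are bounded from below, which rules out the second case of (F2).

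\emph{The case $\mu<1$.} With $a$ and $b$ ranging over the available moves,
consider the equations
\[
z(q)=\min\Bigl(\{0\mid q\in F\}\cup
\bigl\{\max_b\bigl(w(q,a,b)+\mu z(\delta(q,a,b))\bigr)\bigm|
a\text{ available at }q\bigr\}\Bigr).
\]
The set is non-empty because the game is forcing. The right-hand side is a
contraction, so there is a unique solution $z$. Fixing the terms that attain the
minima and maxima gives a non-singular linear system, so $z$ is rational of
polynomial size. We can thus guess and verify $z$, whichever answer we want to
certify. It remains to decide the game in polynomial time from $z$.

Call an input \emph{optimal} if it attains the minimum, and an output
\emph{optimal} if it attains the maximum. Call $q$ \emph{tight} if $q\in F$ and
$z(q)=0$. Every other state has an optimal input. The \emph{forecast} of a play
with $k$ rounds, weight $e$ and last state $q$ is $e+\mu^kz(q)$. The equations
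give three properties.
\begin{enumerate}
\item[(a)] A round with an optimal output does not decrease the forecast. It
increases the forecast unless the input is optimal too.
\item[(b)] A round with an optimal input does not increase the forecast. It
decreases the forecast unless the output is optimal too.
\item[(c)] In $F$ the weight is at least the forecast, with equality exactly in
tight states.
\end{enumerate}
Adam wins as soon as the forecast takes a value $f<\nu$. Indeed, let him play
optimal inputs. If the play reaches a tight state, its weight is at most $f$.
Otherwise he waits for a round $k$ with
$\mu^k(\|z\|_\infty+W/(1-\mu))<\nu-f$ and then forces the play into $F$, where
its weight is less than $\nu$.

So Eve loses if $z(q_0)<\nu$. If $z(q_0)\triangleright\nu$, she wins with optimal
outputs, by (a) and (c). There remains the tie $z(q_0)=\nu$ with a strict
threshold. Solve the safety game in which both players make only optimal moves
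and Eve must avoid tight states. If she wins it, extend her positional strategy
by arbitrary optimal outputs. By (a) and (c), a play ending in $F$ then has
weight $>\nu$ unless all its inputs are optimal and its last state is tight, and
her strategy excludes this. If Adam wins the safety game, he follows his
strategy. Either the play reaches a tight state with weight $\nu$, or Eve plays a
non-optimal output and the forecast drops below $\nu$. In both cases he wins.
\end{proof}

\section{Synthesis problems}\label{sec:synth}

\subparagraph{Threshold synthesis problems.}
Restricting Eve to safe outputs turns the automaton into a forcing game.

\begin{theorem}\label{thm:threshold}
Threshold synthesis, strict or non-strict, is in \NPco{} for \SUM, \AVG{} and
\DSUM. For \SUM{} and \AVG{} it is polynomial-time equivalent to mean-payoff
games.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:safe}, and reject if there is no Boolean realizer. Play on
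the live states that safe runs reach from $q_0$. At $q$, Adam may pick the first
letter $a$ of any non-empty word in $\dom_q$, and Eve any output in $\Safe(q,a)$.
By~\eqref{eq:safe} the next state is live, and Adam forces the play into $F$ by
playing a shortest word of $\dom_q$. Also by~\eqref{eq:safe}, the finite plays
ending in $F$ are exactly the safe runs on words of $\dom$. So Eve's winning
strategies correspond to the realizers, and Theorem~\ref{thm:games} applies. For
\AVG, first subtract $\nu$ from every round weight and use the threshold $0$. The
reduction from mean-payoff games is in Appendix~\ref{app:mp}.
\end{proof}

\subparagraph{Best-value synthesis problems.}
A second use of Lemma~\ref{lem:avg} again leaves a single candidate. In
Example~\ref{ex} the candidate is $\mathsf{left}$, and its failure on $01$ shows
that there is no best-value realizer.

\begin{theorem}\label{thm:best}
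Best-value synthesis is in \PT{} for \SUM, \AVG{} and \DSUM.
\end{theorem}

\begin{proof}
Only runs of equal length are compared, so \AVG{} is the same problem as \SUM.
Apply Theorem~\ref{thm:safe}, reject if there is no Boolean realizer, and fix a
positional $\Safe$-strategy $\sigma_0$. Let $m(q)$ be the sum of $\theta^{|x|}$
over the inputs $x$ on which $\sigma_0$, started in $q$, ends in $F$. We compute
$m$ as the unique solution of the linear system
\[
m(q)=[q\in F]+\theta\sum_am\bigl(\delta(q,a,\sigma_0(q,a))\bigr),
\]
where $[q\in F]$ is $1$ or $0$. For any $\Safe$-strategy $\sigma$,
\eqref{eq:safe} gives $m(q_u)=\sum_{x:\,ux\in\dom}\theta^{|x|}$. Grouping the
following absolutely convergent series by rounds, we get
\[
E(\sigma):=\sum_{u\in\dom}\theta^{|u|}\val^\sigma(u)
=\theta\sum_{u,a}(\mu\theta)^{|u|}\,w(q_u,a,\sigma(ua))\,m(q_{ua}).
\]
So Lemma~\ref{lem:avg}, with $C=\Safe$, $\beta=\mu\theta$ and
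$c(q,a,b)=w(q,a,b)\,m(\delta(q,a,b))$, yields a positional $\Safe$-strategy
$\sigma$ that maximizes $E$. Suppose that $\tau$ is a best-value realizer. It is
a $\Safe$-strategy, so $E(\sigma)\ge E(\tau)$. On the other hand
$\val^\sigma(u)\le\val^\tau(u)$ for every $u\in\dom$. Hence equality holds for
every $u\in\dom$, and $\sigma$ is a best-value realizer as well.

It remains to test $\sigma$. It is a best-value realizer iff every path of
$G_\sigma$ from $s_0=(q_0,q_0)$ to $T=Q\times F$ has weight $\ge0$, where paths
are weighted like runs. Keep only the vertices that lie on a path from $s_0$ to
$T$. The condition then holds iff the linear constraints
\[
z(s_0)\ge0,\qquad z(s)\le0\ \ (s\in T),\qquad
z(s)\le d+\mu z(s')\ \ (s\to s'\text{ an edge of weight }d)
\]
have a solution, which we check by (F1). Indeed, summing the constraints along a
path shows that its weight is $\ge0$. Conversely, let $z(s)$ be the infimum of
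the weights of paths from $s$ to $T$. It is less than $+\infty$ because $s$
reaches $T$. It is greater than $-\infty$ because $s_0$ reaches $s$ and the
condition holds. This $z$ satisfies the constraints.
\end{proof}

\subparagraph{Approximate synthesis problems.}
We treat the three measures together.

\begin{theorem}\label{thm:approx}
Approximate synthesis, strict or non-strict, is
\begin{itemize}
\item \EXP-complete for \SUM;
\item decidable and \EXP-hard for \AVG;
\item in \EXP{} for \DSUM{} when $\lambda=1/\ell$ for an integer $\ell\ge2$.
\end{itemize}
\end{theorem}

In all three cases $1/\mu$ is an integer. Let $L$ be the set of live states. A
\emph{position} of the \emph{gap game} is a pair $(p,g)$ with $p\in Q$ and
$g\colon L\to\mathbb Z\cup\{-\infty\}$. The initial position is $(q_0,g_0)$,
where $g_0(q)=-\infty$ for $q\neq q_0$. For \SUM{} and \DSUM{} put $g_0(q_0)=-r$
and $\rho=0$. For \AVG{} put $g_0(q_0)=0$ and $\rho=r$. When Adam plays $a$ and
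Eve answers $b$, the successor of $(p,g)$ is $(\delta(p,a,b),g')$, where
\[
g'(q')=\frac1\mu\max\bigl\{g(q)+w(q,a,b')-w(p,a,b)-\rho\bigm|
q\in L,\ b'\in\So,\ \delta(q,a,b')=q'\bigr\}
\]
and $\max\emptyset=-\infty$. A position is \emph{bad} if there is $q\in F$ with
$g(q)$ finite such that $p\notin F$ or $g(q)\triangleleft0$ fails. Eve must avoid
bad positions.

Let Eve follow a strategy $\tau$ from $(p,g)$ on an input $x$, and let $e_\tau$
be the weight of her run from $p$. By induction on $|x|$, the resulting entry of
$q'$ is $\mu^{-|x|}$ times the maximum of $g(q)+e-e_\tau-\rho|x|$, taken over all
runs on $x$ from some $q$ to $q'$, with $e$ the weight of the run. So $\tau$ wins
from $(p,g)$ iff
\begin{equation}\label{eq:win}
g(q)+\best_q(x)-\val_p^\tau(x)-\rho|x|\ \triangleleft\ 0
\qquad\text{whenever $g(q)$ is finite and $x\in\dom_q$.}
\end{equation}
This includes the requirement that $\val^\tau_p(x)$ be finite. In particular, the
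approximate realizers are exactly the strategies that win from the initial
position. We now bound the gaps that matter. Let $B=3n^2W$.

\begin{lemma}\label{lem:bounds}
Let $(p,g)$ be a winning position.
\begin{enumerate}
\item[(i)] All entries of $g$ are at most $B$.
\item[(ii)] Suppose that the measure is \DSUM, or that it is \SUM{} and
$g(p)\ge-r$ if $p$ is live. Then the position remains winning when all finite
entries below $-B$ are raised to $-B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ win from $(p,g)$ and let $g(q)$ be finite. For (i),
apply~\eqref{eq:win} to a word $x\in\dom_q$ of length less than $n$. This gives
$g(q)\le3nW$.

For (ii), let $x\in\dom_q$. By~\eqref{eq:win}, $\val_p^\tau(x)$ is finite, so $p$
is live. It suffices to show $\best_q(x)-\val^\tau_p(x)<B$, for then $\tau$ still
satisfies~\eqref{eq:win} after raising. For \DSUM{} we have $\mu\le\frac14$, and
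the difference is at most $2W/(1-\mu)<B$. For \SUM, \eqref{eq:win} applied to the
entry $g(p)$ gives $\best_p(x)-\val_p^\tau(x)\le W$. So it suffices to prove
\begin{equation}\label{eq:lead}
\best_p(x)\ge\best_q(x)-2(n^2-1)W.
\end{equation}

A \emph{history} is a run from $q$ that ends in a live state. On its input word,
$\tau$ produces a run from $p$. The \emph{end} of the history is the pair formed
by the last state of $\tau$'s run and its own last state. Its \emph{balance} is
the weight of $\tau$'s run minus its own weight. A history can be extended into
$F$ in fewer than $n$ rounds, so by~\eqref{eq:win} every balance is at least
$g(q)-2nW$. Balances are integers. Hence, among the histories with a given end
$s$, there is one, $h_s$, of least balance $\varphi(s)$.

Take a run from $q$ into $F$ on $x$ of weight $\best_q(x)$. We build a run from
$p$ alongside it, so that the pair $s$ of current states is always an end. This
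holds for $(p,q)$. If the given run continues with $(a,b')$, extend $h_s$ by
$(a,b')$ and copy the answer of $\tau$ in this last round. The new pair $s'$ is
the end of the extended history. Therefore the weight $d$ of our round minus that
of the given round satisfies
\[
\varphi(s)+d\ge\varphi(s').
\]
So the numbers $d$ have a non-negative sum between two occurrences of the same
pair. Cutting out such segments leaves at most $n^2-1$ rounds, each with
$d\ge-2W$. Finally, the last pair is an end whose second state is in $F$, so
by~\eqref{eq:win} its first state is in $F$ too. This proves~\eqref{eq:lead}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Say that $(p,g)$ is \emph{below} $(p,h)$ if $g\le h$ pointwise. Taking successors
preserves this order, and a position above a bad one is bad. Call a set $X$ of
non-bad positions \emph{closed} if
\begin{itemize}
\item the initial position is below a member of $X$, and
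\item for every member of $X$ and every input, some output gives a successor that
is below a member of $X$.
\end{itemize}
A finite closed set yields a finite-memory winning strategy: Eve stores a member
of $X$ that is above the actual position. Note also that a winning position is
not bad and has, for every input, a winning successor.

\emph{Average.} By Lemma~\ref{lem:bounds}(i) and (F3), applied to the vectors
$B-g$, there are finitely many maximal winning positions, and every winning
position is below one of them. If Eve wins, they form a finite closed set. If she
does not, then by K\"onig's lemma Adam can force a bad position within some fixed
number of rounds. Witnesses of both kinds can be enumerated and checked, so the
problem is decidable.

\emph{Sum and discounted sum.} Call a position \emph{small} if its finite entries
lie in $[-B,B]$. Suppose that Eve wins. Let $X$ be the set of small winning
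positions that satisfy the hypothesis of Lemma~\ref{lem:bounds}(ii). It contains
the initial position. The hypothesis is preserved by raising entries. It is also
preserved by taking successors, as the choice $q=p$, $b'=b$ in the definition of
$g'$ shows. So by Lemma~\ref{lem:bounds}, a winning successor of a member of $X$
is below a member of $X$, and $X$ is closed.

Thus Eve wins iff there is a closed set of small positions. Start with all small
non-bad positions, repeatedly delete one that violates the second closure
condition, and finally test the first. There are $n(2B+2)^{|L|}$ small positions,
so this takes exponential time.

The lower bounds are proved in Appendix~\ref{app:exp}.
\end{proof}

\subparagraph{Infinite words and Church synthesis.}
The weighted safety specifications of~\cite{FLW} impose one of the three
requirements on each prefix of an infinite execution whose input lies in the
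domain. For a strategy, this is precisely the condition of
Section~\ref{sec:prelim}. Since we allowed arbitrary strategies and obtained
finite-memory ones, Table~\ref{tab} also holds for these specifications, and
Mealy machines suffice.

\section{Future work}

Two limitations of~\cite{FLW} remain. For discounted sums, the gaps are integers
because $1/\mu$ is an integer. For other discount factors a bounded interval may
contain infinitely many gaps, and our argument does not decide approximate
synthesis. For averages, the allowance $\rho$ makes the entry of Eve's own state
drift downwards, so Lemma~\ref{lem:bounds}(ii) is unavailable and we obtain no
complexity bound. It would also be interesting to see whether averaging over
inputs simplifies other tests for history-determinism.

\begin{thebibliography}{99}\small
\bibitem{AK16} S. Almagor and O. Kupferman. High-quality synthesis against
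stochastic environments. \emph{CSL}, 2016.
\bibitem{AK20} S. Almagor and O. Kupferman. Good-enough synthesis. \emph{CAV},
2020.
\bibitem{AKL} B. Aminof, O. Kupferman and R. Lampert. Reasoning about online
algorithms with weighted automata. \emph{ACM Trans. Algorithms} 6(2), 2010.
\bibitem{BD} D. Berwanger and L. Doyen. On the power of imperfect information.
\emph{FSTTCS}, 73--82, 2008.
\bibitem{BH} U. Boker and T. A. Henzinger. Exact and approximate determinization
of discounted-sum automata. \emph{Log. Methods Comput. Sci.} 10(1), 2014.
\bibitem{BL21} U. Boker and K. Lehtinen. History determinism vs.\ good for
gameness in quantitative automata. \emph{FSTTCS}, 2021.
\bibitem{BL23} U. Boker and K. Lehtinen. Token games and history-deterministic
quantitative automata. \emph{Log. Methods Comput. Sci.} 19(4), 2023.
\bibitem{BFLMS} P. Bouyer, U. Fahrenberg, K. G. Larsen, N. Markey and J. Srba.
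Infinite runs in weighted timed automata with energy constraints.
\emph{FORMATS}, 2008.
\bibitem{BL69} J. R. B\"uchi and L. H. Landweber. Solving sequential conditions
by finite-state strategies. \emph{Trans. Amer. Math. Soc.} 138, 1969.
\bibitem{CHJS} K. Chatterjee, T. A. Henzinger, B. Jobstmann and R. Singh.
Measuring and synthesizing systems in probabilistic environments. \emph{CAV},
2010.
\bibitem{Com} C. Comin. Explicit strongly polynomial bounds for mean-payoff and
parity games. arXiv:2612.09645, 2026.
\bibitem{DDGRT} A. Degorre, L. Doyen, R. Gentilini, J.-F. Raskin and
S. Toru\'nczyk. Energy and mean-payoff games with imperfect information.
\emph{CSL}, 2010.
\bibitem{Dic} L. E. Dickson. Finiteness of the odd perfect and primitive abundant
numbers with $n$ distinct prime factors. \emph{Amer. J. Math.} 35, 1913.
\bibitem{EM} A. Ehrenfeucht and J. Mycielski. Positional strategies for mean
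payoff games. \emph{Int. J. Game Theory} 8, 1979.
\bibitem{FJLPR} E. Filiot, I. Jecker, N. Lhote, G. A. P\'erez and J.-F. Raskin.
On delay and regret determinization of max-plus automata. \emph{LICS}, 2017.
\bibitem{FLW} E. Filiot, C. L\"oding and S. Winter. Synthesis from weighted
specifications with partial domains over finite words. \emph{FSTTCS},
46:1--46:16, 2020. Full version: arXiv:2103.05550.
\bibitem{HPR16} P. Hunter, G. A. P\'erez and J.-F. Raskin. Minimizing regret in
discounted-sum games. \emph{CSL}, 2016.
\bibitem{HPR17} P. Hunter, G. A. P\'erez and J.-F. Raskin. Reactive synthesis
without regret. \emph{Acta Informatica} 54, 2017.
\bibitem{Kha} L. G. Khachiyan. A polynomial algorithm in linear programming.
\emph{Dokl. Akad. Nauk SSSR} 244, 1979.
\bibitem{Moh} M. Mohri. Finite-state transducers in language and speech
processing. \emph{Computational Linguistics} 23(2), 1997.
\bibitem{Put} M. L. Puterman. \emph{Markov Decision Processes}. Wiley, 1994.
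\bibitem{ZP} U. Zwick and M. Paterson. The complexity of mean payoff games on
graphs. \emph{Theoret. Comput. Sci.} 158, 1996.
\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec:synth} (Synthesis problems)}

Both reductions describe an automaton by its rounds. To obtain a specification,
split each round at a new state $(q,a)$, put its weight on the output transition,
and for \AVG{} halve the threshold.

\subsection{Proof of Theorem~\ref{thm:threshold}: lower bound}\label{app:mp}

Take a mean-payoff game with $N$ vertices and weights of absolute value at most
$W$. Its vertices become the final states of an automaton in which each round
follows one edge, with the weight of that edge. At Adam's vertices the input
letter selects the edge, and at Eve's vertices the output letter does. The other
letter is ignored. We repeat edges so that every letter selects one. From a new
non-final initial state, every round leads to the start vertex with weight
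$NW+1$.

In the first case of (F2), removing cycles shows that Eve's strategy keeps the
weight of every finite play at least $-NW$. So she makes the value of every
non-empty input positive. In the second case, Adam's strategy drives the weight
to $-\infty$, so every strategy of Eve gets a negative value on some input. Hence
the threshold $0$ is realizable iff Eve wins the mean-payoff game. This holds for
\SUM{} and \AVG, and for $>$ and $\ge$. \qed

\subsection{Proof of Theorem~\ref{thm:approx}: lower bounds}\label{app:exp}

A \emph{safety game with imperfect information} has vertices $V$, a start vertex
$v_0$, actions $\Gamma$, edges in $V\times\Gamma\times V$, an observation map
$\mathsf{obs}\colon V\to O$, and a set $U\subseteq V$ of losing vertices. A
\emph{trace} is a word $t=(b_1,o_1)\cdots(b_h,o_h)$ over $\Gamma\times O$. It is
\emph{losing} if some path $v_0b_1v_1\cdots b_hv_h$ has $\mathsf{obs}(v_j)=o_j$
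for all $j\ge1$ and $v_h\in U$. A \emph{policy} $s$ maps traces to actions. The
trace $t$ is \emph{consistent} with $s$ if each $b_j$ is the value of $s$ on the
first $j-1$ letters of $t$. A policy is \emph{winning} if no losing trace is
consistent with it. Fact (F4) says that it is \EXP-hard to decide whether a
winning policy exists. We may assume $v_0\notin U$.

Let $\Si=(\Gamma\times O)\cup\{\#\}$, and let $\So$ be the disjoint union of
$\Gamma$ and $V$. The automaton accepts only inputs $\#\,t\,\#^k$, where $t$ is a
trace, $k=1$ for \SUM, and $k\ge1$ for \AVG. The last $k$ rounds are
\emph{paying}, and their outputs are ignored. All other rounds have weight $0$.
The first output selects one of two branches.
\begin{itemize}
\item \emph{Policy branch.} All outputs on $\#t$ must be actions. A
\emph{mismatch} is an input $(b,o)$ such that $b$ differs from the previous
output. Each paying round has weight $2$ if a mismatch has occurred, and $0$
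otherwise.
\item \emph{Witness branch.} The outputs on $\#t$ must be the vertices
$v_0,\dots,v_h$ of a path showing that $t$ is losing. Each paying round has
weight $4$.
\end{itemize}
The automaton stores only the previous output, a mismatch bit and the current
phase of the input. So it is deterministic and of polynomial size. Its domain
consists of all inputs of the stated form.

The input $\#\#$ is accepted only in the policy branch, so every Boolean realizer
uses that branch. Its outputs on the words $\#t$ define a policy $s$, and every
policy arises in this way. Put $\kappa=1$ for \SUM{} and $\kappa=k/(1+|t|+k)$ for
\AVG. On $\#\,t\,\#^k$ the realizer obtains $0$ if $t$ is consistent with $s$,
and $2\kappa$ otherwise. The best value is $4\kappa$ if $t$ is losing, and at
most $2\kappa$ otherwise.

If $s$ is winning, the difference is therefore always at most $2\kappa\le2$. If
$s$ is not winning, a consistent losing trace gives the difference $4\kappa$,
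which exceeds $3$ (for \AVG, once $k$ is large). So a winning policy exists iff
there is an approximate realizer for $r=3$, whether the threshold is strict or
not. \qed

\end{document}
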